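\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\val}{\mathsf{val}_h}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Majorizing Measures from Few Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Behind Talagrand's majorizing measures theorem lies a min-max relation. On every finite metric space, the best chaining tree (a certificate for upper bounds) and the best packing tree (a certificate for lower bounds) have the same value up to a constant factor. Borst, Dadush, Olver and Sinha computed such a pair of trees on $n$ points in $\tilde O(n^{\omega+1})$ time, and asked whether $\tilde O(n^2)$ time is enough.

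We show that most of the $\binom n2$ distances need not be read at all, and we determine how many must be.
\begin{itemize}
\item For every fixed $\eps>0$, both trees can be computed deterministically in $O(n^{1+\eps})$ time. More precisely, for a chaining functional $h$ and $2\le q\le n$, the best ratio between the two values that can be guaranteed in $O(nq)$ time is $\Theta(h(1/n)/h(1/q))$, with or without randomness.
\item With randomness, the common value and a nearly optimal packing tree can be found in $O(n)$ time, which is optimal. In particular, $O(n)$ entries of the covariance matrix suffice to estimate the expected maximum of $n$ centered jointly Gaussian variables within a universal constant.
\item These results need only the condition $h(p^2)=O(h(p))$ in place of log-concavity. Whenever this condition fails, the min-max relation is false.
\end{itemize}
For log-concave tails, we also solve the convex program defining the best majorizing measure within a factor $1+\eps$ in $\tilde O(n^2/\eps^4)$ time.
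\end{abstract}

\section{Introduction}

Consider a centered Gaussian process $(Z_x)_{x\in X}$ on a set of $n$ points. Its expected maximum governs, among other things, the target dimension in dimensionality reduction and the cover time of a graph. This quantity depends only on the distances $d(x,y)=\E[(Z_x-Z_y)^2]^{1/2}$, and the theory of majorizing measures describes the dependence up to a constant factor. In this paper we determine the cost of turning that description into explicit certificates. We first recall the objects involved, following Borst, Dadush, Olver and Sinha~\cite{BDOS21} and the terminology of van Handel~\cite{vH16}.

\subsection{Certifying Bounds on the Supremum}

Throughout, $(X,d)$ is an $n$-point metric space of diameter $D>0$, and $B(x,r)$ is a closed ball. We write $A\lesssim A'$ if $A\le cA'$ for an absolute constant $c$, and $A\asymp A'$ if this holds in both directions.

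\begin{definition}[Chaining Functional]
A \emph{chaining functional} is a non-increasing function $h:(0,1]\to[0,\infty)$ with $h(1)=0$ and $h(1/2)>0$. It is \emph{$L$-doubling} if $h(p^2)\le L\,h(p)$ for all $p\le1/2$. It is of \emph{log-concave type} if it is the inverse of $F(s)=\int_s^\infty f(t)\,dt$ for a continuous, non-increasing, log-concave density $f$ on $\mathbb R_+$.
\end{definition}

Functionals of log-concave type satisfy $h(ab)\le h(a)+h(b)$ \cite[Section 2.1]{BDOS21}, so they are $2$-doubling. The doubling class is larger. It contains $\log^\beta(1/p)$ for every $\beta>0$, which corresponds to tails $e^{-s^{1/\beta}}$, including the heavy-tailed range $\beta>1$.

\paragraph{Majorizing Measures.} For a probability measure $\mu$ on $X$, put
\[
H(\mu,x)=\int_0^\infty h(\mu(B(x,r)))\,dr,\qquad \gamma_h(X)=\inf_\mu\max_{x\in X}H(\mu,x),
\]
where $h(0)$ is the limit of $h$ at $0$. We call $\max_xH(\mu,x)$ the value of $\mu$. For the Gaussian functional $g(p)=\sqrt{\log(1/p)}$ we write $\gamma_2=\gamma_g$.

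\begin{theorem}[Fernique, Talagrand \cite{Fer75,Tal87}]\label{thm:FT}
Every centered Gaussian process satisfies $\E\max_{x\in X}Z_x\asymp\gamma_2(X)$.
\end{theorem}

\paragraph{Chaining and Packing Trees.} Upper and lower bounds on $\gamma_h$ are certified by two kinds of trees.

\begin{definition}[Chaining Tree]
A \emph{chaining tree} $\CC$ is a rooted spanning tree on $X$ whose edges carry labels $p_e\in(0,1/2)$ of total sum at most $1/2$. The edge $e=\{u,v\}$ has length $d(u,v)h(p_e)$, and $\val(\CC)$ is the largest length of a path starting at the root.
\end{definition}

\begin{definition}[Packing Tree]
A \emph{packing tree} $\CT$ is a rooted tree of subsets of $X$ whose leaves are singletons. Each internal node $V$ contains its $\deg(V)\ge2$ children and has an integer label $\chi(V)\ge0$. Labels increase strictly down the tree. With $s(V)=10^{-\chi(V)-1}D$, the children of $V$ must have diameter at most $s(V)$ and mutual distance at least $s(V)$. The value is
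\[
\val(\CT)=\min_P\sum_{V\in P}10^{-\chi(V)}D\cdot h(1/\deg(V)),
\]
where $P$ ranges over root-to-leaf paths and the sum is over their internal nodes.
\end{definition}

These are the $\frac1{10}$-packing trees of~\cite{BDOS21}, with nodes that have a single child contracted.\footnote{The strict increase of the labels is used in~\cite{BDOS21} but is not part of the definition there. It is automatic for parameters below $\frac1{10}$, but at $\frac1{10}$ it must be imposed. Otherwise a binary tree with all labels $0$, on $2^k$ points at mutual distance $D/10$, would have value $kDh(1/2)$. The extra requirement only strengthens our algorithmic results.} The following weak duality is standard, and we prove it in Appendix~\ref{app:weak}.

\begin{lemma}\label{lem:weak}
For every chaining functional $h$, packing tree $\CT$ and chaining tree $\CC$, we have $\val(\CT)\le23\,\gamma_h(X)$ and $\frac12Dh(1/2)\le\gamma_h(X)\le3\,\val(\CC)$.
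\end{lemma}

\paragraph{Earlier Algorithms.} The existence of trees with matching values goes back to Talagrand~\cite{Tal87,Tal01}; see also \cite{LT91,GZ03}. Ding, Lee and Peres~\cite{DLP12} found a nearly optimal Gaussian packing tree by dynamic programming, in $O(n^3\log n)$ time according to the analysis in~\cite{BDOS21}. The main theorem of~\cite{BDOS21} produces both trees, by solving $\gamma_h(X)$ as a convex program and rounding the solutions.

\begin{theorem}[{\cite[Theorem 1.3]{BDOS21}}]\label{thm:BDOS}
For $h$ of log-concave type, trees with $\val(\CC)\asymp\val(\CT)$ can be computed deterministically in $\tilde O(n^{\omega+1})$ time, where $\omega$ is the matrix multiplication exponent.
\end{theorem}

Its authors asked whether the time can be reduced to $\tilde O(n^2)$, and suggested that a first-order method might achieve this. More recently, Hu, Ulyanov and Wang~\cite{HUW25} and Hu, Wang and Wu~\cite{HWW26} gave polynomial-time recursions for the families of distances that arise from canonical processes. We know of no earlier algorithm that attains quadratic time.

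\subsection{Our Results}

Our algorithms access $X$ by querying distances. A query, an arithmetic operation, an evaluation of $h$ (or of $h'$, in Theorem~\ref{thm:convex}) and the choice of a uniformly random point each take unit time. The number $L$ is given, and constants in running times may depend on it.

\subsubsection{A Min-Max Theorem with Optimal Running Time}

\begin{theorem}\label{thm:main}
Let $h$ be $L$-doubling and let $2\le q\le n$ be an integer. There is a deterministic algorithm that makes at most $nq$ queries, runs in $O(nq)$ time, and returns a chaining tree $\CC$ and a packing tree $\CT$ with
\[
\val(\CC)\;\lesssim\;L^5\cdot\frac{h(1/n)}{h(1/q)}\cdot\val(\CT).
\]
\end{theorem}

For $q=\lceil n^\eps\rceil$, the ratio $h(1/n)/h(1/q)$ is at most $\lceil1/\eps\rceil$ for every $h$ of log-concave type, and at most $1/\sqrt\eps$ for $h=g$. So the conclusion of Theorem~\ref{thm:BDOS} is reached in $O(n^{1+\eps})$ time for every fixed $\eps>0$. If we give up the chaining tree and allow randomness, the $\eps$ disappears.

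\begin{theorem}\label{thm:rand}
Let $h$ be $L$-doubling. There is a randomized algorithm that runs in $O(n)$ time and returns a number $\Lambda$ and a packing tree $\CT$ with at most $\max\{2,n^{1/4}\}$ leaves. It always holds that $\Lambda\le2\,\val(\CT)\le46\,\gamma_h(X)$. With probability at least $0.99$, also $\gamma_h(X)\lesssim L^5\Lambda$.
\end{theorem}

The error is one-sided, so keeping the largest $\Lambda$ from $t$ runs lowers the failure probability to $100^{-t}$.

Both theorems are optimal, even if only queries are counted. Say that $\hat\gamma$ \emph{estimates $\gamma_h$ within $A$} if $\hat\gamma\le\gamma_h(X)\le A\hat\gamma$.

\begin{theorem}\label{thm:lower}
Let $h$ be any chaining functional, $n\ge100$, and let $2\le q\le n$ be an integer.
\begin{enumerate}[label=(\alph*)]
\item If a deterministic algorithm estimates $\gamma_h$ within $A$ using $nq$ queries, then $A\ge h(\frac2n)/h(\frac1{4q+1})$.
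\item If a randomized algorithm uses $nq$ queries and, with probability at least $1/2$, returns a chaining tree or a measure of value at most $A\gamma_h(X)$, then $A\ge h(\frac{10}n)/h(\frac1{80q+1})$.
\item No randomized algorithm using $n/10$ queries estimates $\gamma_h$ within a finite factor with probability $2/3$.
\item If $4\mid n$ and a deterministic algorithm estimates $\gamma_h$ within $A$ using $n^2/16$ queries, then $A\ge2h(\frac4n)/(h(\frac1n)+h(\frac14))$.
\end{enumerate}
Parts (a)--(c) hold already for ultrametrics.
\end{theorem}

For $L$-doubling $h$, the bounds in (a) and (b) are at least $L^{-4}h(1/n)/h(1/q)$, because $10/n\le n^{-1/2}$ and $80q+1\le q^8$. A packing tree yields an estimate of $\gamma_h$, after $n-1$ further queries to approximate $D$. Hence for fixed $L$ the best approximation factors achievable in $O(nq)$ time are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
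\begin{tabular}{l|cc}
 & deterministic & randomized\\\hline
chaining tree, or both trees & $\Theta\big(h(1/n)/h(1/q)\big)$ & $\Theta\big(h(1/n)/h(1/q)\big)$\\
packing tree, or the value $\gamma_h$ & $\Theta\big(h(1/n)/h(1/q)\big)$ & $\Theta(1)$
\end{tabular}
\end{center}
We have not determined the constants in this table, and we do not claim that $L^5$ is the right dependence on $L$.

\subsubsection{The Doubling Condition is Necessary}

The doubling condition appears in the work of Mendel and Naor~\cite{MN13} as a sufficient condition for comparing $\gamma_h$ with a dual quantity (see \cite[Section 1.2.2]{BDOS21}). We show that nothing weaker will do for the min-max relation.

\begin{theorem}\label{thm:necessary}
Suppose the chaining functional $h$ is not $L$-doubling for any $L$. Then for every $A$ there is a finite ultrametric space on which $\val(\CC)>A\cdot\val(\CT)$ for all chaining trees $\CC$ and all packing trees $\CT$.
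\end{theorem}

\subsubsection{Solving the Convex Program}

The results above do not use the convex program. It is still needed if one wants $\gamma_h(X)$ to high accuracy, and for this we give a first-order method of the kind anticipated in~\cite{BDOS21}. As in that paper, we rescale $h$ so that $h'(1)=-1$.

\begin{theorem}\label{thm:convex}
Let $h$ be of log-concave type with $h'(1)=-1$, and let $0<\eps\le1$. In $O(n^2\eps^{-4}\log^4(n/\eps))$ time one can deterministically compute probability measures $\mu,\nu$ with
\[
\max_xH(\mu,x)-\inf_{\mu'}\sum_x\nu(x)H(\mu',x)\le\eps D.
\]
In particular, $\mu$ has value at most $(1+4\eps)\gamma_h(X)$.
\end{theorem}

If $h$ is unbounded and of log-concave type, the bound in Theorem~\ref{thm:lower}(d) tends to $2$. For every fixed factor between $1$ and $2$, the running time in Theorem~\ref{thm:convex} is then optimal among deterministic algorithms, up to logarithms.

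\subsubsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:rand}}

For doubling $h$, the numbers $h(1/n)$ and $h(n^{-1/4})$ are comparable. This suggests that $n^{1/4}$ well-chosen points should already carry a good packing tree, and on so few points we can afford a slow algorithm. Since $D$ is too expensive to compute exactly, we use a variant of packing trees that does not refer to it.

\begin{definition}[Separated Tree]
A \emph{separated tree} $\CS$ is a rooted tree of subsets of $X$ whose leaves are singletons. Each internal node $V$ is the union of its $\deg(V)\ge2$ children and has a \emph{width} $a(V)>0$. Its children have diameter at most $a(V)/20$ and mutual distance at least $a(V)$. The \emph{weight} $\wt(\CS)$ is the minimum, over root-to-leaf paths, of $\sum_Va(V)h(1/\deg(V))$.
\end{definition}

Fix $y_1\in X$ and let $R=\max_xd(y_1,x)$, so that $R\le D\le2R$. Lemma~\ref{lem:convert} below uses $R$ to turn any separated tree $\CS$ into a packing tree of value at least $\wt(\CS)/2$. Put $m_0=\max\{2,\lfloor n^{1/4}\rfloor\}$. The first ingredient selects the points.

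\begin{theorem}\label{thm:subset}
Let $h$ be $L$-doubling and $2\le m\le m_0$. Each of the following algorithms returns a set $Y$ of at most $m$ points, containing $y_1$ and a point at distance $R$ from it, and a separated tree $\CS'$ on $Y$.
\begin{enumerate}[label=(\alph*)]
\item A deterministic algorithm computes all distances between $X$ and $Y$ in $O(nm)$ time, makes no other queries, and ensures that $d(x,Y)\,h(1/m)\le\wt(\CS')$ for all $x\in X$.
\item For $m=m_0$, a randomized algorithm runs in $O(n)$ time. List $X$ as $x_1,\dots,x_n$ by non-increasing distance to $Y$. With probability at least $0.99$,
\[
d(x_k,Y)\,h(1/(8k^2))\le L^5\,\wt(\CS')\qquad\text{for all }k.
\]
\end{enumerate}
\end{theorem}

The second ingredient is the min-max theorem on a small space.

\begin{theorem}\label{thm:small}
Let $h$ be $L$-doubling and let $Y$ be as above. In $O(m^4)$ time one can deterministically compute a separated tree $\CS$ on $Y$, and a chaining tree $\CC_Y$ on $Y$ whose labels sum to at most $1/4$, such that $\val(\CC_Y)\lesssim L^5\,\wt(\CS)$.
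\end{theorem}

Both algorithms run these two steps, set $\Lambda=\max\{\wt(\CS),\wt(\CS')\}$, and convert the heavier tree into a packing tree $\CT$. Thus $\val(\CT)\ge\Lambda/2$. We will see that all widths are at least $R/(\log 8n)^{O(1)}$, so the conversion takes $O(n)$ time. Also $m^4=O(n)$.

For Theorem~\ref{thm:main}, take $m=\min\{q,m_0\}$ and use part (a). Extend $\CC_Y$ to a chaining tree $\CC$ on $X$ by joining each $x\notin Y$ to a nearest point of $Y$, with label $1/(4n)$. Since $4n\le n^4$, we have $h(1/(4n))\le L^2h(1/n)$. Either $q=m$ or $q\le n<(m+1)^4\le m^8$, so $h(1/q)\le L^3h(1/m)$. Each new edge therefore has length at most
\[
\frac{\Lambda}{h(1/m)}\cdot L^2h(1/n)\le L^5\,\frac{h(1/n)}{h(1/q)}\,\Lambda .
\]
A path from the root contains at most one new edge, which proves Theorem~\ref{thm:main}.

For Theorem~\ref{thm:rand}, use part (b). In the analysis only, join each $x_k\notin Y$ to a nearest point of $Y$, with label $1/(8k^2)$. These labels sum to less than $1/4$. With probability $0.99$ the resulting chaining tree has value $\lesssim L^5\Lambda$, and Lemma~\ref{lem:weak} gives both assertions. \qed

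\medskip
Small subsets that approximate a Gaussian supremum have been studied for a different purpose in \cite{DNOS24,Nad26}. Those works add shifts to the retained variables in order to approximate the supremum as a random variable. Our subset needs no shifts and is found from few distances, but it preserves only the order of magnitude.

\subsection{Organization}

Section~\ref{sec:prelim} collects basic facts. Sections~\ref{sec:subset} and~\ref{sec:small} prove Theorems~\ref{thm:subset} and~\ref{thm:small}. Section~\ref{sec:lower} proves Theorems~\ref{thm:lower} and~\ref{thm:necessary}, and Section~\ref{sec:convex} proves Theorem~\ref{thm:convex}. Applications are in Section~\ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.} Logarithms are natural unless a base is shown, and $[k]=\{1,\dots,k\}$. Ties are broken in a fixed order. Distinct points may be at distance zero, as can happen for a Gaussian process.

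\subsection{Properties of Chaining Functionals}

Iterating the doubling condition gives
\begin{equation}\label{eq:doub}
h(p')\le L^kh(p)\qquad\text{whenever }p\le\tfrac12\text{ and }p'\ge p^{2^k}.
\end{equation}

Section~\ref{sec:convex} uses the following properties of $h$ of log-concave type with $h'(1)=-1$, from \cite[Section 1.1 and Appendix A.3]{BDOS21}. The function $w=-h'$ is continuous, positive and non-increasing, so $h$ is convex. Moreover, $aw(a)$ equals $F(s)/f(s)$ at $s=h(a)$, and it is non-decreasing in $a$. Hence $1\le w(a)\le1/a$, and integrating gives
\begin{equation}\label{eq:lc}
h(1/2)\ge1/2,\qquad h(\lambda a)\le h(a)+\log(1/\lambda)\quad\text{for }\lambda,a\in(0,1].
\end{equation}

\subsection{From Separated Trees to Packing Trees}

\begin{lemma}\label{lem:convert}
Given $R$ with $R\le D\le2R$, a separated tree $\CS$ can be labelled so that it becomes a packing tree of value at least $\wt(\CS)/2$. Labelling $V$ takes $O(\log(4R/a(V)))$ steps.
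\end{lemma}

\begin{proof}
Let $\chi(V)$ be the least integer $\chi\ge0$ with $2R\cdot10^{-\chi-1}\le a(V)$. Then $s(V)\le a(V)$. If $\chi(V)\ge1$, minimality gives $s(V)\ge R\cdot10^{-\chi(V)-1}>a(V)/20$. If $\chi(V)=0$, then $s(V)=D/10\ge a(V)/10$. So the diameter and distance conditions hold. For an internal child $C$ of $V$,
\[
s(C)\le a(C)\le\diam(C)\le a(V)/20<s(V),
\]
so the labels increase. Finally, $10^{-\chi(V)}D=10s(V)\ge a(V)/2$.
\end{proof}

\section{Selecting a Small Subset}\label{sec:subset}

We prove Theorem~\ref{thm:subset} using the farthest-point traversal of Gonzalez~\cite{Gon85}. Random variants of this traversal are known in clustering with outliers~\cite{DYW19}. Here we let the number of outliers grow polynomially with the step. This makes the total cost a convergent series, while doubling makes the outliers cheap to chain.

\paragraph{Sampled Farthest-Point Traversal.} Write $Y_l=\{y_1,\dots,y_l\}$. For $l=1,\dots,m-1$, choose a set of candidates $S_l$, and let $y_{l+1}$ be a candidate farthest from $Y_l$. Put
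\[
\rho_l=d(y_{l+1},Y_l),\qquad\sigma_l=\min\{\rho_1,\dots,\rho_l\},\qquad Y=Y_m.
\]
We always take $S_1=X$, so $\sigma_1=\rho_1=R$.

The points $y_1,\dots,y_{l+1}$ are at mutual distance at least $\sigma_l$. If $\sigma_l>0$, they are the leaves of a separated tree of depth one and width $\sigma_l$. Let $\CS'$ be the heaviest of these trees, so that
\begin{equation}\label{eq:star}
\wt(\CS')=\max_{1\le l<m}\sigma_l\,h(1/(l+1)).
\end{equation}
Its weight is at least $Rh(1/2)$. Its width is therefore at least $Rh(1/2)/h(1/m)$, which is at least $R/(\log8n)^{O(1)}$ by~\eqref{eq:doub}.

\paragraph{Proof of Part (a).} Take $S_l=X$ for all $l$. Maintaining the numbers $d(x,Y_l)$ costs $O(n)$ time per step. Every $x$ satisfies $d(x,Y)\le d(x,Y_l)\le\rho_l$ for all $l<m$. Hence $d(x,Y)\le\sigma_{m-1}$, and~\eqref{eq:star} gives the claim. \qed

\paragraph{Proof of Part (b).} For $l\ge2$, let $S_l$ consist of $\lceil n/l^3\rceil$ fresh independent uniform points. Step $l$ takes $O(l|S_l|)$ time, and $\sum_{l<m}l\lceil n/l^3\rceil\le\frac{\pi^2}6n+m^2=O(n)$.

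For $2\le l<m$, let $\mathcal E_l$ be the event that fewer than $(l+1)^4$ points $x$ satisfy $d(x,Y_l)>\rho_l$. Note that $(l+1)^4\le n$ for these $l$. Conditioned on $Y_l$, the event holds if $S_l$ meets the set of the $(l+1)^4$ points farthest from $Y_l$. It therefore fails with probability at most
\[
\big(1-(l+1)^4/n\big)^{n/l^3}\le e^{-(l+1)^4/l^3}\le e^{-l-4}.
\]
Since $\sum_{l\ge2}e^{-l-4}<0.01$, all the events hold with probability at least $0.99$. Assume that they do.

Fix $k\in[n]$ and let $l=\max\{1,\lfloor k^{1/4}\rfloor-1\}$, so $l\le m-1$. Choose $l'\le l$ with $\rho_{l'}=\sigma_l$. If $l'=1$, no point is farther than $\sigma_l$ from $Y$. If $l'\ge2$, then $(l'+1)^4\le k$, so by $\mathcal E_{l'}$ fewer than $k$ points are. In both cases $d(x_k,Y)\le\sigma_l$.

Also $k<(l+2)^4\le(l+1)^8$, so $8k^2\le(l+1)^{32}$. By~\eqref{eq:doub} and~\eqref{eq:star},
\[
d(x_k,Y)\,h(1/(8k^2))\le\sigma_l\cdot L^5h(1/(l+1))\le L^5\,\wt(\CS').\tag*{\qed}
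\]

\section{Building Both Trees on a Small Space}\label{sec:small}

We prove Theorem~\ref{thm:small} by reading both trees from a single table. The table is a variant of the dynamic program of~\cite{DLP12}, and similar recursions indexed by points appear in \cite{HUW25,HWW26}. The telescoping sum in its analysis comes from Talagrand's partitioning scheme~\cite{Tal92}. We give the full argument, since we need it for all doubling $h$. In this section all balls are taken in $Y$.

\paragraph{Greedy Lists.} Put $r_j=(100L)^{-j}R$ and $J=\lceil\log_2\log_2(8m)\rceil$. We define functions $v_j:Y\to[0,\infty)$, starting with $v_j=0$ for $j\ge J$.

For $j=J-1,\dots,0$ and $x\in Y$, form the \emph{list of $(x,j)$} as follows. Let $t_i$ maximize $v_{j+2}$ among the points of $B(x,r_j)$ that are at distance more than $r_{j+1}$ from each of $t_1,\dots,t_{i-1}$. Stop when no such point remains. Then $v_{j+2}(t_1)\ge v_{j+2}(t_2)\ge\cdots$. Set
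\begin{equation}\label{eq:rec}
v_j(x)=\max_i\big\{v_{j+2}(t_i)+r_{j+1}h(1/i)\big\},\qquad v^*=\max_{j,x}v_j(x).
\end{equation}

\subsection{The Separated Tree}

\begin{lemma}\label{lem:sep}
For all $j$ and $x$ there is a separated tree $\CS_j(x)$ with leaves in $B(x,2r_j)$ and weight at least $0.8\,v_j(x)$.
\end{lemma}

\begin{proof}
For $j\ge J$ take the single leaf $\{x\}$. For $j<J$, let $i$ attain the maximum in~\eqref{eq:rec}. If $i=1$, take $\CS_{j+2}(t_1)$. Otherwise, make $\CS_{j+2}(t_1),\dots,\CS_{j+2}(t_i)$ the subtrees of a new root of width $a=0.8\,r_{j+1}$. By downward induction, the children have diameter at most $4r_{j+2}\le a/20$ and mutual distance at least $r_{j+1}-4r_{j+2}\ge a$. The weight is at least
\[
a\,h(1/i)+0.8\min_{l\le i}v_{j+2}(t_l)=0.8\,v_j(x).
\]
In both cases the leaves are within $r_j+2r_{j+2}\le2r_j$ of $x$.
\end{proof}

Let $\CS$ be the heavier of two trees: the tree $\CS_j(x)$ for a pair attaining $v^*$, and a tree of width $R$ with two leaves at distance $R$. Then
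\begin{equation}\label{eq:wt}
\wt(\CS)\ge\max\{0.8\,v^*,\;Rh(1/2)\}.
\end{equation}
All its widths are at least $0.8\,r_J\ge R/(\log8n)^{O(1)}$.

\subsection{The Chaining Tree}

For $z\in Y$ we define points $z_0,\dots,z_J$ with $d(z,z_j)\le r_j$. Start with $z_0=y_1$. Given $z_j$ with $j<J$, let $i_j$ be the least index such that the entry $t_{i_j}$ in the list of $(z_j,j)$ is within $r_{j+1}$ of $z$. Such an entry exists because $z\in B(z_j,r_j)$ and the list cannot be extended. Put $z_{j+1}=t_{i_j}$.

\begin{claim}\label{clm:tel}
$\sum_{j<J}r_{j+1}h(1/i_j)\le4v^*$.
\end{claim}

\begin{proof}
Let $b_j=v_j(z_j)$ for $j<J$, and $b_j=0$ for $j\ge J$. Fix $j<J$. The point $z$ was eligible when $z_{j+1}$ was chosen, so $v_{j+2}(z_{j+1})\ge v_{j+2}(z)$.

Next, $v_{j+2}(z)\ge b_{j+4}$. This is trivial if $j+4\ge J$. Otherwise $z_{j+4}\in B(z,r_{j+2})$, and the term $i=1$ in the definition of $v_{j+2}(z)$ is the maximum of $v_{j+4}$ on that ball.

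Hence~\eqref{eq:rec} gives $b_j\ge b_{j+4}+r_{j+1}h(1/i_j)$. Summing over $j$ bounds the left side of the claim by $b_0+b_1+b_2+b_3\le4v^*$.
\end{proof}

\paragraph{Construction.} The word $(i_0,\dots,i_j)$ determines $z_j$ and $z_{j+1}$. Form a multigraph on $Y$ as follows. For each word that occurs for some $z$, add one edge $\{z_j,z_{j+1}\}$ with label
\[
p_j=\prod_{l=0}^j(2i_l)^{-4}.
\]
For each $z$, also add an edge $\{z_J,z\}$ with label $1/(8m)$.

Since $\sum_{i\ge1}(2i)^{-4}<1/9$, the labels of the words sum to less than $\sum_{k\ge1}9^{-k}=1/8$. So all labels together sum to at most $1/4$. Give an edge $\{u,v\}$ with label $p$ the length $d(u,v)h(p)$, and let $\CC_Y$ be a shortest-path tree rooted at $y_1$.

\paragraph{Value of the Chaining Tree.} It suffices to bound the length of the walk $z_0,\dots,z_J,z$. By~\eqref{eq:doub}, its last edge has length at most $r_JL^Jh(1/2)\le Rh(1/2)$.

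For the other edges, $\sum_{l\le j}2^{-(j-l+1)}<1$ implies
\[
\sum_{l\le j}\log(2i_l)\le\max_{l\le j}\,2^{j-l+1}\log(2i_l).
\]
Thus $p_j\ge(2i_l)^{-2^{j-l+3}}$ for some $l\le j$, and~\eqref{eq:doub} gives $h(p_j)\le\sum_{l\le j}L^{j-l+3}h(1/(2i_l))$. We also have $h(1/(2i))\le h(1/2)+Lh(1/i)$, because $2i\le i^2$ for $i\ge2$. Using $d(z_j,z_{j+1})\le r_j$ and $r_jL^{j-l}=100^{-(j-l)}r_l$, we obtain
\[
\sum_{j<J}d(z_j,z_{j+1})h(p_j)\le2L^3\sum_{l<J}r_l\big(h(1/2)+Lh(1/i_l)\big)\le4L^3Rh(1/2)+800L^5v^*.
\]
The last step uses $r_l=100Lr_{l+1}$ and Claim~\ref{clm:tel}. With~\eqref{eq:wt}, this shows $\val(\CC_Y)\lesssim L^5\,\wt(\CS)$.

\paragraph{Running Time.} There are at most $Jm$ lists, and each takes $O(m^2)$ time. The trees $\CS_j(x)$ are stored by pointers, and $\CS$ has at most $m$ leaves. The multigraph has at most $(J+1)m$ edges. The total time is $O(Jm^3)=O(m^4)$, which completes the proof of Theorem~\ref{thm:small}. \qed

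\section{Lower Bounds}\label{sec:lower}

\subsection{Query Complexity}

We prove Theorem~\ref{thm:lower}, assuming as we may that no query is repeated. Parts (a) and (b) adapt the arguments that give $\Omega(nk)$ lower bounds for recovering $k$ clusters from same-cluster queries \cite{DKMR14,MS16}.

Fix $0<\eta<1$. A coloring $c$ of $X$ defines an ultrametric $d_c$, in which distinct points are at distance $\eta$ if they have the same color and at distance $1$ otherwise. Suppose at most $k$ colors are used. Giving the color classes equal mass, spread evenly within each class, shows that
\begin{equation}\label{eq:few}
\gamma_h(X,d_c)\le h(1/k)+\eta\,h(1/(kn)).
\end{equation}
In the other direction, suppose that in some metric at least $N$ points are each at distance at least $s$ from every other point. Any probability measure gives one of them mass at most $1/N$, so
\begin{equation}\label{eq:many}
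\gamma_h(X)\ge s\,h(1/N).
\end{equation}

\paragraph{Proof of Part (a).} Let $k=4q+1$. An adversary maintains a partial coloring with colors in $[k]$. It answers according to the colors if both queried points are colored, and answers $1$ otherwise. As soon as a point has taken part in $k-1$ queries, it receives a color that none of its $k-1$ query partners has. This keeps the coloring consistent with all answers.

At the end, at most $2nq/(k-1)=n/2$ points are colored. One consistent completion colors the others greedily from $[k]$, and~\eqref{eq:few} applies to it. Another gives each of them a new color, and has $\gamma_h\ge h(2/n)$ by~\eqref{eq:many}. The algorithm returns the same estimate for both. Letting $\eta\to0$ proves the bound. \qed

\paragraph{Proof of Part (b).} Let $k=80q$. Fix the random bits of the algorithm, and run it on $d_c$ for a uniformly random $c:X\to[k]$. Call a point \emph{matched} if it takes part in a query answered $\eta$.

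At most $4nq/k$ points take part in $k/2$ or more queries. Now consider a query with an endpoint $u$ that is not yet matched and has been in fewer than $k/2$ earlier queries. Given the earlier answers and the colors of all other points, $c(u)$ is uniform on a set of at least $k/2$ colors. So the answer is $\eta$ with probability at most $2/k$. There are at most $2nq$ pairs of a query and an endpoint. The expected number of matched points is therefore at most $8nq/k=n/10$.

If the output is a measure, call it $\mu$. If it is a chaining tree, let $\mu$ give each non-root point the label of its parent edge, and give the root the remaining mass, which is at least $1/2$. Fewer than $n/10$ points have mass above $10/n$. So with probability at least $4/5$, an independent uniform point $z$ is unmatched and has $\mu(z)\le10/n$.

Let $c'$ be $c$ with $z$ given a new color. On the event just described, the algorithm has the same run on $d_{c'}$. Its output then has value at least $h(10/n)$. For a measure, this holds because $B(z,r)=\{z\}$ for $r<1$. For a tree, it holds because $z$ is not the root, and its parent edge has length $h(\mu(z))$.

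Averaging over the random bits, this event and success on $d_{c'}$ occur together with probability at least $4/5-1/2>0$. Apply~\eqref{eq:few} with $k+1$ colors and let $\eta\to0$. \qed

\paragraph{Proof of Part (c).} When all distances equal $1$, the estimate is at most $h(1/n)$ with probability at least $2/3$. Move a uniformly random point to distance $M\ge1$ from all the others. The queries touch at most $n/5$ points, so the estimate is still at most $h(1/n)$ with probability at least $2/3-1/5>1/3$. But now $\gamma_h\ge\frac12Mh(1/2)$ by Lemma~\ref{lem:weak}, and $M$ is arbitrary. \qed

\paragraph{Proof of Part (d).} Split $X$ into halves $U$ and $V$. Distances are $2$ within $U$ and $1$ within $V$. Any choice of distances in $\{1,2\}$ between $U$ and $V$ gives a metric. For each $u\in U$, answer $2$ to the first $n/4$ queries between $u$ and $V$, and $1$ to the later ones.

If all unqueried distances between $U$ and $V$ are set to $1$, every unit ball has at least $n/4$ points. The uniform measure then shows $\gamma_h\le h(1/n)+h(1/4)$. On the other hand, at most $n/4$ points of $U$ ever receive the answer $1$. If the unqueried distances are set to $2$, then~\eqref{eq:many} applied to the other points of $U$ gives $\gamma_h\ge2h(4/n)$. \qed

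\subsection{Failure of the Min-Max Relation without Doubling}

We prove Theorem~\ref{thm:necessary}. Put $\varphi(t)=h(2^{-t})$, which is non-decreasing and is positive for $t\ge1$. By assumption $\varphi(2t)/\varphi(t)$ is unbounded on $t\ge1$. It is also unbounded on the positive integers, because $\varphi(2t)/\varphi(t)\le\varphi(4\lfloor t\rfloor)/\varphi(\lfloor t\rfloor)$.

\begin{claim}\label{clm:levels}
For every integer $J\ge4$ there are integers $1\le t_1<\dots<t_J$ such that
\[
\varphi(t_j)\ge J\cdot\max\{\varphi(t_{j-1}),\,\varphi(t_j-t_1)\}\qquad\text{for }2\le j\le J.
\]
\end{claim}

\begin{proof}
If $\varphi(u+1)/\varphi(u)$ is unbounded over integers $u\ge1$, take any $J$ integers $t_j\ge2$ with $\varphi(t_j)\ge J\varphi(t_j-1)$.

Otherwise these ratios are at most some $K\ge1$. Choose $t_1$ with $\varphi(2t_1)\ge(JK)^J\varphi(t_1)$, and let $t_j$ be the least integer with $\varphi(t_j)\ge J\varphi(t_{j-1})$. Minimality gives $\varphi(t_j)\le JK\varphi(t_{j-1})$. So by induction $t_j$ exists and is at most $2t_1$ for all $j\le J$. Then $t_j-t_1\le t_1\le t_{j-1}$, and the claim follows.
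\end{proof}

\paragraph{The Space.} Let $r_j$ be the power of two with $\frac12<r_j\varphi(t_j)\le1$, and put $r_{J+1}=0$. Then $r_{j+1}\le r_j/2$. Take $X=\{0,1\}^{t_J}$, and call the set of strings with a given prefix of length $t_j$ a \emph{$j$-cell}. For $x\ne y$ put $d(x,y)=r_j$, where $j$ is least such that $x$ and $y$ lie in different $j$-cells. This is an ultrametric with $D=r_1$. For $r_{j+1}\le r<r_j$, the balls of radius $r$ are the $j$-cells.

\paragraph{Chaining Trees are Expensive.} Given $\mu$, repeatedly pass to a lightest subcell. This yields a point $x$ whose $j$-cell has mass at most $2^{-t_j}$ for every $j$. Hence $H(\mu,x)\ge\sum_j(r_j-r_{j+1})\varphi(t_j)\ge J/4$. By Lemma~\ref{lem:weak}, every chaining tree has value at least $J/12$.

\paragraph{Packing Trees are Cheap.} Let $V$ be an internal node of a packing tree. The number $s(V)$ is smaller than $r_1$ and is not a power of two. So $r_{j+1}<s(V)<r_j$ for some $j=j(V)\in[J]$. Each child of $V$ lies in a single $j$-cell, and distinct children lie in distinct $j$-cells. An internal child $C$ has $s(C)\le\diam(C)\le r_{j+1}$, so $j(C)>j(V)$. A path therefore has at most $J$ internal nodes.

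The root has at most $2^{t_j}$ children, so it contributes at most $10r_j\varphi(t_j)\le10$ to the value. Any other internal node lies in a single $1$-cell and has $j\ge2$. It has at most $2^{t_j-t_1}$ children, so it contributes at most $10r_j\varphi(t_j-t_1)\le10/J$. Thus every packing tree has value at most $20$. Taking $J>240A$ proves the theorem. \qed

\section{Solving the Convex Program}\label{sec:convex}

We prove Theorem~\ref{thm:convex}. Scale the metric so that $D=1$, and put $\delta=\eps/13$. Call a probability measure \emph{spread} if every point has mass at least $\delta/n$. By~\eqref{eq:lc}, replacing $\mu$ by the spread measure $(1-\delta)\mu+\delta\,\mathrm{Unif}(X)$ increases each $H(\mu,x)$ by at most $2\delta$.

\subsection{Responding to a Dual Measure}

Fix $\nu$. Let $B=B(x,r)$ be the random ball with $x\sim\nu$ and an independent uniform $r\in[0,1]$. We wish to minimize
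\[
\Phi(\mu)=\sum_x\nu(x)H(\mu,x)=\E\,h(\mu(B)).
\]
For $\mu$ of full support, the negative gradient and its mean are
\[
G_y(\mu)=\E\big[w(\mu(B))\ind_{y\in B}\big],\qquad\bar G(\mu)=\sum_y\mu(y)G_y(\mu)=\E\big[\mu(B)w(\mu(B))\big]\le1.
\]
After the distances from each point have been sorted once, $G(\mu)$ and all $H(\mu,x)$ can be computed in $O(n^2)$ time by prefix and suffix sums. Starting from the uniform measure, we iterate
\begin{equation}\label{eq:update}
\mu'(y)=\mu(y)\big(1-\delta\bar G(\mu)+\delta G_y(\mu)\big),
\end{equation}
which preserves total mass and full support. For $h(p)=\log(1/p)$, this is a damped form of Cover's portfolio iteration \cite{Cov84,OLL17}. We follow the relative entropy analysis known for that iteration~\cite{CT84}. The next inequality extends it to every $h$ of log-concave type.

\begin{claim}\label{clm:scalar}
Let $a,b\in(0,1]$, $\tau>0$ and $u=w(a)/w(b)$. Then
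\[
h(a)-h(b)+aw(a)\le\tfrac{1+\tau}\tau\,bw(b)\log(1+\tau u).
\]
\end{claim}

\begin{proof}
Suppose $u\le1$. By convexity the left side is at most $bw(a)=bw(b)u$. Now use $\log(1+\tau u)\ge\tau u/(1+\tau)$.

Suppose $u>1$. Then $a<b$. Since $sw(s)$ is non-decreasing, $c=b/u$ lies in $[a,b]$. Bound $w(s)$ by $w(a)$ on $[a,c]$ and by $bw(b)/s$ on $[c,b]$. This gives
\[
h(a)-h(b)+aw(a)=\int_a^bw(s)\,ds+aw(a)\le cw(a)+bw(b)\log u=bw(b)(1+\log u).
\]
Finally, concavity of the logarithm gives
\[
\log(1+\tau u)\ge\log(1+\tau)+\tfrac\tau{1+\tau}\log u\ge\tfrac\tau{1+\tau}(1+\log u).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:oracle}
In $O(n^2\delta^{-2}\log n)$ time one can find a spread $\mu$ with $\Phi(\mu)\le\inf\Phi+12\delta$.
\end{lemma}

\begin{proof}
Let $\mu^*$ minimize $\Phi$ among spread measures, so $\Phi(\mu^*)\le\inf\Phi+2\delta$. Consider the spread measure that puts mass $1-\delta$ on $y$ and distributes the rest uniformly over $X$. Moving from $\mu^*$ towards it cannot decrease $\Phi$. Hence $(1-\delta)G_y(\mu^*)\le\bar G(\mu^*)\le1$, and so $G_y(\mu^*)\le2$ for every $y$.

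Let $\mu$ be an iterate, and write $\bar G=\bar G(\mu)$ and $u_B=w(\mu(B))/w(\mu^*(B))$. The weights $\frac12w(\mu^*(B))\ind_{y\in B}$ have expectation at most $1$. The function $z\mapsto\log(1+z)$ is concave and vanishes at $0$. So Jensen's inequality gives
\[
\log(1+\delta G_y(\mu))\ge\E\big[\tfrac12w(\mu^*(B))\ind_{y\in B}\log(1+2\delta u_B)\big].
\]
Average this over $y\sim\mu^*$. Then apply Claim~\ref{clm:scalar} with $a=\mu(B)$, $b=\mu^*(B)$ and $\tau=2\delta$, to get
\[
\sum_y\mu^*(y)\log(1+\delta G_y(\mu))\ge\frac\delta{1+2\delta}\big(\Phi(\mu)-\Phi(\mu^*)+\bar G\big).
\]
By~\eqref{eq:update}, $\mu'(y)/\mu(y)\ge(1-\delta\bar G)(1+\delta G_y(\mu))$. Also $\log(1-\delta\bar G)\ge-\delta\bar G/(1-\delta)$. Combining these inequalities,
\[
\Phi(\mu)-\Phi(\mu^*)\le\frac{1+2\delta}\delta\sum_y\mu^*(y)\log\frac{\mu'(y)}{\mu(y)}+\frac{3\delta}{1-\delta}.
\]
Over successive iterations the sums over $y$ telescope, and their total is at most $\log n$. So the best of the first $\lceil\delta^{-2}\log n\rceil$ iterates has $\Phi(\mu)\le\Phi(\mu^*)+8\delta$. Making it spread costs another $2\delta$.
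\end{proof}

\subsection{Finding the Saddle Point}

We update $\nu$ by multiplicative weights. Let $W=\log(n/\delta)$, $\kappa=\delta/(2W)$ and $T=\lceil4W^2\delta^{-2}\log n\rceil$, and let $\nu_1$ be uniform. In round $t$, apply Lemma~\ref{lem:oracle} to $\nu_t$ to get $\mu_t$, and set
\[
\nu_{t+1}(x)\propto\nu_t(x)\big(1+\kappa H(\mu_t,x)/W\big).
\]
Since $\mu_t$ is spread, \eqref{eq:lc} gives $0\le H(\mu_t,x)\le W$. The standard regret bound \cite[Theorem 2.5]{AHK12} then states that, for every $x$,
\[
\frac1T\sum_tH(\mu_t,x)\le\frac1T\sum_t\sum_y\nu_t(y)H(\mu_t,y)+\kappa W+\frac{W\log n}{\kappa T}.
\]
The last two terms total at most $\delta$. Let $\mu$ and $\nu$ be the averages of the $\mu_t$ and of the $\nu_t$. Convexity of $H(\cdot,x)$ and Lemma~\ref{lem:oracle} give
\[
\max_xH(\mu,x)\le\frac1T\sum_t\inf_{\mu'}\sum_y\nu_t(y)H(\mu',y)+13\delta\le\inf_{\mu'}\sum_y\nu(y)H(\mu',y)+\eps.
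\]
The running time is $O(Tn^2\delta^{-2}\log n)$, as claimed. The infimum on the right is at most $\gamma_h(X)$, and $\gamma_h(X)\ge1/4$ by Lemma~\ref{lem:weak} and~\eqref{eq:lc}. So $\mu$ has value at most $(1+4\eps)\gamma_h(X)$. \qed

\section{Applications}\label{sec:app}

\subsection{Gaussian Maxima from Few Covariances}

Three covariance entries determine a distance. By Theorems~\ref{thm:FT} and~\ref{thm:rand}, we can therefore estimate $\E\max_xZ_x$ within a universal constant, with probability $0.99$, in $O(n)$ time. For $1/\log_2n\le\eps\le1$, the algorithm of Theorem~\ref{thm:main} deterministically achieves a factor $O(1/\sqrt\eps)$ in $O(n^{1+\eps})$ time.

The deterministic factor is optimal for Gaussian processes as well. For independent standard Gaussians $\xi_i,\xi'_x$, the process
\[
Z_x=\sqrt{(1-\eta^2)/2}\;\xi_{c(x)}+(\eta/\sqrt2)\,\xi'_x
\]
has the metric $d_c$ of Section~\ref{sec:lower}. All its variances equal $1/2$, so a covariance entry reveals no more than one distance, and the proof of Theorem~\ref{thm:lower}(a) applies.

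\subsection{Cover Times}

Ding, Lee and Peres~\cite{DLP12} proved that the cover time of a connected graph $(V,E)$ is within a constant factor of $|E|\cdot\gamma_2(V,\sqrt{R_{\mathrm{eff}}})^2$, where $R_{\mathrm{eff}}$ is the effective resistance. Given $|E|$ and access to effective resistances, Theorem~\ref{thm:main} thus approximates the cover time of an $n$-vertex graph deterministically within a factor $O(1/\eps)$ in $O(n^{1+\eps})$ time. This bound does not include the cost of computing the resistances.

\appendix
\section{Proof Omitted from the Introduction}\label{app:weak}

We prove Lemma~\ref{lem:weak}, following the arguments of \cite[Appendix A]{BDOS21}. Only the monotonicity of $h$ and $h(1)=0$ are used.

\paragraph{Packing Trees.} Fix $\mu$. At an internal node $V$, the open $s(V)/2$-neighborhoods of the children are disjoint, so one of them has mass at most $1/\deg(V)$. Descend to that child, and continue until a leaf $\{x\}$ is reached.

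For each internal node $V$ on this path and each $r<s(V)/2$, we have $\mu(B(x,r))\le1/\deg(V)$. The intervals $[s(V)/20,s(V)/2)$ are disjoint because the labels increase. Therefore
\[
H(\mu,x)\ge\tfrac9{20}\sum_Vs(V)h(1/\deg(V))\ge\tfrac9{200}\val(\CT).
\]

\paragraph{The Diameter.} Take two points at distance $D$. The open balls of radius $D/2$ around them are disjoint, so one has mass at most $1/2$. Its center $x$ satisfies $H(\mu,x)\ge\frac12Dh(1/2)$.

\paragraph{Chaining Trees.} Let $\mu$ give each non-root point the label of its parent edge, and give the root the remaining mass. Let $x=u_0,\dots,u_k$ be the path from $x$ to the root, and put $\ell_i=\sum_{j<i}d(u_j,u_{j+1})$.

For $\ell_i\le r<\ell_{i+1}$, the ball $B(x,r)$ contains $u_i$, so its mass is at least the label of $\{u_i,u_{i+1}\}$. Its mass is at least $1/2$ for $r\ge\ell_k$, and equals $1$ for $r\ge D$. Hence $H(\mu,x)\le\val(\CC)+Dh(1/2)$.

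Finally, every label is below $1/2$. Joining two points at distance $D$ through the root therefore shows $Dh(1/2)\le2\,\val(\CC)$. \qed

\end{document}
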